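# A Topological Characterization of Connected Digit Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digit space is a compact metric space covered by its images under finitely many contractions, that is, the attractor of an iterated function system. Its points are coded by streams of digits and its compact subsets by trees of digits. We determine the connected digit spaces up to homeomorphism: they are exactly the Hölder images of the unit interval, or equivalently the continua of finite S-dimension. Each of them is homeomorphic to an attractor in a Euclidean space. The digits can be chosen so that streams and trees are continuously equivalent to the Cauchy and Hausdorff representations.

## 1 Introduction

In exact real number computation a point is often given by an infinite stream of digits, each of which stands for a contracting map. Berger and Spreen [10] called the underlying structure a *digit space*. They represented the compact subsets of such a space by trees of digits and proved, under further hypotheses on the digits, that streams and trees are equivalent to the standard representations of computable analysis. This raises the question of which spaces can be equipped with digits. As digit spaces are the attractors of iterated function systems, it is also an old question of fractal geometry.

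Hata [17] showed that connected attractors are locally connected. He asked whether every finite-dimensional locally connected continuum is homeomorphic to an attractor. Banakh and Nowak [6] gave a counterexample, based on the observation that connected attractors have finite *S-dimension*. This invariant is due to Banakh and Tuncali [9]. A metric continuum has finite S-dimension exactly if it is a Hölder curve (see [9] and Banakh, Martyniuk, Nowak and Strobin [5]), and Hölder parametrizations of attractors were studied by Badger and Vellis [3].

Less is known about sufficient conditions. Banakh, Nowak and Strobin classified the zero-dimensional attractors [7]. Extending work of Duvall and Husch [14], they also realized every finite-dimensional compactum with an uncountable open zero-dimensional subset as a Euclidean attractor [8]. Neither result applies to continua. The constructions of Nowak [23] and of Karasová and Vejnar [19] do apply to continua, but yield only weak contractions, for which no contraction factor below 1 is required. That notion is strictly wider, since it includes the counterexample of [6] (Nowak and Szarek [24]).

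In this paper we prove that the obstruction found by Banakh and Nowak is the only one: *a continuum is homeomorphic to a digit space if, and only if, its S-dimension is finite* (Theorem 7.1). The S-dimension turns out to be the infimum of the number of bits a digit stream needs per bit of precision. Moreover, the attractor can always be placed in a Euclidean space. For locally connected spaces this answers the question in [8] whether every attractor is homeomorphic to a doubling one.

The first part of the paper (Sections 2 and 3) fixes the notions and shows that a continuum of finite S-dimension has a geodesic metric of finite box dimension. This is a quantitative form of the theorem of Bing [11] and Moise [21]. For doubling trees of bounded turning, Bonk and Meyer [12] obtained geodesic metrics with quasisymmetric control. Our proof uses the region growing technique of Awerbuch [2], in a form related to the scattering partitions of Filtser [16].

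The second part (Sections 4 to 7) constructs the digits. We stretch the space along a tree of small balls, so that it maps onto a metric tree, and then map that tree back onto the space. The digits obtained in this way are not injective in general. The translations between representations are shown to be continuous, and we make no claim that they are computable without an oracle.

## 2 Digit spaces and liftings

A *continuum* is a nonempty compact connected metrizable space. A metric on it is *compatible* if it induces the topology, and *geodesic* if any two points are joined by an isometric copy of an interval. We write $\mathrm B(x,r)$ and $\mathrm B^\le(x,r)$ for open and closed balls, and $\|A\|$ for the cardinality of $A$. A set is *$\varepsilon$-separated* if its points have mutual distances at least $\varepsilon$. It is *$\varepsilon$-dense* if every point has distance less than $\varepsilon$ from it.

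**Definition 2.1.** A *digit space* $(X,D)$ is a nonempty compact metric space $(X,\mu)$ with a finite set $D$ of contractions such that $X=\bigcup_{d\in D}d[X]$. If $q\in(0,1)$ is a common contraction factor, then $\log\|D\|/\log(1/q)$ is called a *rate* of $(X,D)$. The digit space is *well-covering* if the interiors of the sets $d[X]$ cover $X$.

The value $[\![\alpha]\!]$ of a stream $\alpha\in D^\omega$ is the only point of $\bigcap_n\alpha_0\circ\dots\circ\alpha_n[X]$. A *digital tree* is the set of finite prefixes of the members of a nonempty closed subset of $D^\omega$. Its value is the compact set of the values of those members.

**Definition 2.2.** Let $N(A,\varepsilon)$ be the least number of sets of diameter less than $\varepsilon$ that cover $A$, and let
$$\operatorname{Dim}(X,\mu):=\limsup_{\varepsilon\to0}\frac{\log N(X,\varepsilon)}{\log(1/\varepsilon)}$$
be the upper box dimension. If only connected covering sets are admitted, the same formula defines $\operatorname{S-Dim}(X,\mu)$. The *S-dimension* $\operatorname{S-dim}(X)$ of a continuum is the infimum of $\operatorname{S-Dim}(X,\mu)$ over all compatible metrics $\mu$.

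For a geodesic metric, balls are connected and hence $\operatorname{S-Dim}=\operatorname{Dim}$.

**Lemma 2.3** (Banakh and Nowak [6]). *Every rate of a connected digit space is at least $\operatorname{S-Dim}(X,\mu)$.*

*Proof.* The images of $X$ under compositions of $n$ digits form a cover by at most $\|D\|^n$ connected sets of diameter at most $q^n\operatorname{diam}X$. ∎

For computations the digits must be redundant. The next notion takes the place of the right inverses used in [10].

**Definition 2.4.** A *test map* is a continuous map whose domain is compact, metrizable and zero-dimensional. A continuous map $p\colon Y\to X$ *lifts* a set $A\subseteq X$ if every test map with values in $A$ has the form $p\circ\psi$ with $\psi$ continuous. A finite family of maps lifts $A$ if the induced map on the disjoint union of their domains does.

A family that lifts $A$ covers $A$, and lifts can be composed. Moreover, a finite family that lifts each member of an open cover of $X$ lifts $X$. Indeed, the domain of a test map splits into finitely many clopen sets, each of which is mapped into one member of the cover.

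Fix a countable dense set $Q\subseteq X$. A *Cauchy name* of $x$ is a sequence in $Q$ whose $n$th term has distance less than $2^{-n}$ from $x$. A *Hausdorff name* of a nonempty compact set is defined in the same way, with nonempty finite subsets of $Q$ and the Hausdorff metric $\mu_{\mathrm H}$. A translation of names is *continuous* if each finite part of the output is determined by a finite part of the input.

**Proposition 2.5.** *Let $(X,D)$ be a digit space such that $D$ lifts $X$.*

1. *$(X,D)$ is well-covering.*
2. *There are continuous translations in both directions between Cauchy names and digit streams, and between Hausdorff names and digital trees.*

*Proof.* (1) Suppose that $x$ is interior to no $d[X]$. Then some sequence converging to $x$ leaves every $d[X]$ infinitely often. Together with its limit this sequence is a test map, and it has no lift.

(2) Choose finite $2^{-n-1}$-dense sets $Q_n\subseteq X$ and let
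$$\Gamma:=\Big\{(x_n)\in\prod\nolimits_nQ_n\ \Big|\ \mu(x_n,x_{n+1})<2^{1-n}\text{ for all }n\Big\}.$$
Then $\lim\colon\Gamma\to X$ is a test map. By lifting it repeatedly we obtain a continuous $\psi\colon\Gamma\to D^\omega$ with $[\![\psi(\zeta)]\!]=\lim\zeta$.

The term with index $n+1$ in a Hausdorff name of $A$ yields a set $A_n\subseteq Q_n$ with $\mu_{\mathrm H}(A,A_n)<2^{-n}$. The limits of the sequences in $\Gamma_A:=\Gamma\cap\prod_nA_n$ are exactly the points of $A$. Since $\mu_{\mathrm H}(A_n,A_{n+1})<2^{1-n}$, the prefixes of length $n$ of these sequences depend only on $A_0,\dots,A_{n-1}$. As $\psi$ is uniformly continuous, the digital tree of $\psi[\Gamma_A]$ depends continuously on the name. Its value is $A$. For a Cauchy name all $A_n$ can be taken to be singletons, and we obtain a stream.

Conversely, applying the words of length $n$ in a digital tree to a fixed point of $X$ approximates its value within $q^n\operatorname{diam}X$. The same holds for streams. ∎

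## 3 Geodesic metrics

We start with a lemma on finite graphs. It makes many prescribed connections short, without creating short connections between distant points.

**Lemma 3.1.** *Let $G$ be a finite connected graph whose vertices lie in a metric space $(X,\mu)$. Let its edges have lengths in $(0,\tau/2]$, and suppose that the path metric $\ell$ satisfies*
$$\ell(x,y)\le\tau\ \Rightarrow\ \mu(x,y)\le\varepsilon .$$
*Let $J\ge2$, $a\ge1$, $0<\theta\le1$ and $R:=2^{a+1}\log_2J$. Consider at most $J$ walks in $G$, each of $\mu$-diameter at most $7\varepsilon$, whose total length is at most $\tau/\theta$. Then the lengths of some edges can be multiplied by $\theta$ so that the new path metric $\ell'$ has the following properties.*

1. *The end vertices of each given walk have $\ell'$-distance at most $6RJ^{1/a}\tau$.*
2. *$\mu(x,y)\le20R\varepsilon\,(1+2\ell'(x,y)/\tau)$ for all vertices $x,y$.*

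*Proof.* We maintain a list of *active* walks. Each has a generation $g$ and the weight $2^{ag}$. Initially the list consists of the given walks, with generation $0$. Let $W$ denote total weight. As long as the list is nonempty, perform the following round.

Let $\mathcal C_0$ consist of one active walk, and let $\mathcal C_{j+1}$ consist of all active walks at $\ell$-distance at most $\tau$ from a member of $\mathcal C_j$. Take the first $j$ with
$$W(\mathcal C_{j+1})\le(1+2^{-a-1})\,W(\mathcal C_j).$$
Call $\mathcal C_j$ a *cluster* and remove its members from the list. From each walk in $\mathcal C_{j+1}\setminus\mathcal C_j$ delete the block that runs from its first to its last vertex within distance $\tau$ of the cluster. Replace the walk by the remaining initial and final parts, where nonempty, and raise their generation by one.

The process terminates, since each round removes vertex occurrences. The new walks have total weight at most $2^{a+1}W(\mathcal C_{j+1}\setminus\mathcal C_j)\le W(\mathcal C_j)$. So the weight of the list never exceeds $J$. It follows that every generation satisfies $2^g\le J^{1/a}$. It also follows that $(1+2^{-a-1})^j\le J$ in every round, whence $j\le R$. After a round all active walks have distance greater than $\tau$ from the new cluster. Thus distinct clusters have $\ell$-distance greater than $\tau$.

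Mark the edges that lie on members of clusters, and multiply their lengths by $\theta$. Note that $R\ge4$.

(1) A given walk and its descendants form a binary tree with fewer than $2J^{1/a}$ nodes. Each node contributes one block of vertices, namely the whole walk if it enters a cluster, and the deleted block otherwise. These blocks partition the vertex sequence of the given walk. Both end vertices of a block are within distance $\tau$ of one cluster.

Give the marked edges length zero for the moment. Then each cluster has diameter at most $2R\tau$. So the end vertices of the given walk are joined by a simple path of length at most $2J^{1/a}(2R+3)\tau$. The marked edges have total new length at most $\tau$. Hence the $\ell'$-length of this path is at most $J^{1/a}(4R+7)\tau\le6RJ^{1/a}\tau$.

(2) Any two members of a cluster are linked by at most $2R+1$ members, with gaps of $\mu$-size at most $\varepsilon$. So a cluster has $\mu$-diameter at most $(16R+7)\varepsilon$.

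A walk that meets two clusters contains an unmarked subwalk between distinct clusters, and this has length greater than $\tau$. Hence a walk of $\ell'$-length at most $\tau$ meets at most one cluster. Before its first and after its last visit to that cluster it is unmarked. Its end vertices therefore have $\mu$-distance at most $(16R+9)\varepsilon\le20R\varepsilon$. Finally, a shortest path from $x$ to $y$ splits into at most $1+2\ell'(x,y)/\tau$ such walks. ∎

**Theorem 3.2.** *Let $(X,\mu)$ be a metric continuum with $\operatorname{S-Dim}(X,\mu)<t<\infty$. Then $X$ has a compatible geodesic metric $\ell$ with $\operatorname{Dim}(X,\ell)<t$.*

*Proof.* A continuum with finite covers by arbitrarily small connected sets is locally connected [22, Theorem 8.4]. Hence the infimum of the diameters of the connected sets containing $x$ and $y$ defines a compatible metric. It gives each connected set the same diameter as $\mu$ does. We may therefore assume that two points at distance less than $\varepsilon$ always lie in a connected set of diameter less than $\varepsilon$.

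Choose $s>\operatorname{S-Dim}(X,\mu)$ and $\gamma>1$ with $s\gamma^3<t$, and then $a\ge1$ with $2s\gamma^3/a<\gamma-1$. Let $\varepsilon_{-2}>0$ be small and put
$$\varepsilon_{n+1}:=\varepsilon_n^\gamma,\qquad J_n:=\varepsilon_{n+1}^{-2s},\qquad R_n:=2^{a+1}\log_2J_n .$$
If $\varepsilon_{-2}$ is small enough, then for all $n\ge0$ we have $J_n\ge2$, $\varepsilon_{n-1}\le\varepsilon_{n-2}/2$ and
$$6R_nJ_n^{1/a}\varepsilon_{n-1}\le\varepsilon_{n-2},\qquad 60R_n\,\frac{\varepsilon_n\varepsilon_{n-2}}{\varepsilon_{n-1}}\le\varepsilon_{n-1}.\tag{3.1}$$
Indeed, with $x=\varepsilon_{n-2}$, the quotients of the left and right sides are constant multiples of $x^{\gamma-1-2s\gamma^3/a}\log(1/x)$ and $x^{(\gamma-1)^2}\log(1/x)$.

Multiply $\mu$ by a small constant, so that $\operatorname{diam}X<\varepsilon_0$ and $N(X,\varepsilon)\le\varepsilon^{-s}$ for all $\varepsilon\le1$. Choose maximal $\varepsilon_n$-separated sets $V_0\subseteq V_1\subseteq\cdots$. Then $\|V_n\|\le\varepsilon_n^{-s}$. Let $G_m$ be the graph on $V_m$ in which points at distance less than $3\varepsilon_m$ are adjacent. It is connected because $X$ is.

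**Claim 1.** *Fix $m$. For $n=m,\dots,0$ there are edge lengths on $G_m$, all at most $\varepsilon_{m-1}$, whose path metrics $\ell_n$ satisfy:*

- *(a) if $x,y\in V_{\min\{n+1,m\}}$ and $\mu(x,y)<3\varepsilon_n$, then $\ell_n(x,y)\le\varepsilon_{n-2}$;*
- *(b) if $x,y\in V_m$ and $\ell_n(x,y)\le\varepsilon_{n-2}$, then $\mu(x,y)\le\varepsilon_{n-1}$;*
- *(c) if $n<m$, then $\varepsilon_{n+1}^{3s}\,\ell_{n+1}\le\ell_n\le\ell_{n+1}$.*

*Proof.* For $n=m$ give every edge the length $\varepsilon_{m-1}$. Then (a) is clear and (b) follows from (3.1).

Now let $n<m$ and $\tau:=\varepsilon_{n-1}$. Take $x,y\in V_{n+1}$ with $\mu(x,y)<3\varepsilon_n$, and a connected set $E$ of diameter less than $3\varepsilon_n$ containing both. The balls of radius $\varepsilon_{n+1}$ about the points of $V_{n+1}$ cover $E$. So there is a chain of distinct points of $V_{n+1}$ from $x$ to $y$, all within $\varepsilon_{n+1}$ of $E$, whose steps are shorter than $2\varepsilon_{n+1}$.

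By (a) for $n+1$, each step can be made by a path of $\ell_{n+1}$-length at most $\tau$. By (b), that path stays within $\mu$-distance $\varepsilon_n$ of its start. We obtain a walk from $x$ to $y$ of $\mu$-diameter at most $7\varepsilon_n$ and length at most $\varepsilon_{n+1}^{-s}\tau$.

There are at most $J_n$ pairs $x,y$. Apply Lemma 3.1 to these walks with $\varepsilon=\varepsilon_n$ and $\theta=\varepsilon_{n+1}^{3s}$. By (3.1) its two conclusions give (a) and (b), and (c) is immediate. This proves Claim 1.

Let $\ell^m$ be the metric $\ell_0$ so obtained on $V_m$. For $n<m$ and $x,y\in V_m$ we have
$$\begin{aligned}\mu(x,y)<\varepsilon_n&\ \Rightarrow\ \ell^m(x,y)\le3\varepsilon_{n-2},\\ \mu(x,y)>\varepsilon_{n-1}&\ \Rightarrow\ \ell^m(x,y)\ge\varepsilon_{n-2}\,(\varepsilon_1\cdots\varepsilon_n)^{3s}.\end{aligned}\tag{3.2}$$
The second implication follows from (b) and (c). For the first, put $x_m:=x$ and choose $x_j\in V_j$ with $\mu(x_{j+1},x_j)<\varepsilon_j$ for $n<j<m$. Then $\mu(x,x_{n+1})\le\varepsilon_n$, and $\ell^m(x,x_{n+1})\le\varepsilon_{n-2}$ by (a) and (c). Do the same for $y$ and apply (a) to $x_{n+1}$ and $y_{n+1}$.

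By (3.2), a subsequence of $(\ell^m)$ converges pointwise on pairs from $V:=\bigcup_nV_n$. The limit extends continuously to a pseudometric $\ell$ on $X$, which satisfies (3.2) for all $n$. Hence $\ell$ is a compatible metric. With respect to $\ell$ we have $N(X,4\varepsilon_{n-2})\le\varepsilon_n^{-s}=\varepsilon_{n-3}^{-s\gamma^3}$ for $n\ge1$. Thus $\operatorname{Dim}(X,\ell)\le s\gamma^3<t$.

It remains to see that $\ell$ is geodesic. Let $x,y\in V$ and $n\ge0$. For large $m$, some vertex of $G_m$ has distance at most $\ell^m(x,y)/2+\varepsilon_{m-1}$ from both $x$ and $y$. By (3.2) it is within $\ell^m$-distance $3\varepsilon_{n-2}$ of the finite set $V_n$. Passing to the limit, we find $z\in V_n$ with
$$\ell(x,z),\ \ell(z,y)\le\ell(x,y)/2+3\varepsilon_{n-2}.$$
By density and compactness, any two points of $X$ have a midpoint. A complete metric space with midpoints is geodesic [13, Theorem 2.4.16]. ∎

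## 4 Parametrization by binary trees

**Definition 4.1.** Consider a tree with root $o$ in which every vertex has between one and four children. For $v\ne o$ let the edge $e_v$ from the parent of $v$ to $v$ be an interval of length $l_v>0$. Put $e_o:=\{o\}$ and $l_o:=1$. Let $H_v$ be the supremum of $\sum_il_{v_i}$ over all sequences $v=v_0,v_1,\dots$ of successive children.

The tree is *shrinking* if $l_c\le l_v$ for every child $c$ of $v$, and if for each $\varepsilon>0$ only finitely many $v$ have $H_v\ge\varepsilon$.

We identify a shrinking tree with its completion $\mathbb T$ in the path metric. This is a compact space with one additional point, called an *end*, for each infinite branch. The set of ends is denoted by $\partial\mathbb T$.

For $a\ge1$ let $\mathbb T_a$ be the tree of finite binary words with $l_w=2^{-|w|/a}$. Its set of ends is $\{0,1\}^\omega$.

Hölder parametrizations by subsets of the line are well known; see Balka and Keleti [4]. We need a version that provides lifts and has uniform constants.

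**Lemma 4.2.** *Let $1\le a\le t$, $K\ge1$ and $L>0$. Let $(X,\rho)$ be a compact geodesic space, $x_0\in X$, and $A\subseteq\mathrm B^\le(x_0,KL)$ a nonempty compact set with*
$$\sum_{j\ge0}2^{-j}N(A,L2^{-j/a})\le K .$$
*Then, with a constant $C$ depending only on $K$ and $t$, there are:*

1. *a map $f\colon[0,1]\to X$ that lifts $A$, takes its values within distance $\operatorname{diam}A$ of $A$, and satisfies $\rho(f(x),f(y))\le CL|x-y|^{1/a}$;*
2. *a $CL$-Lipschitz map $p\colon\mathbb T_a\to X$ with $p(o)=x_0$ whose restriction to $\partial\mathbb T_a$ lifts $A$.*

*Proof.* We may assume that $L=1$. Put $\lambda:=2^{-1/a}$ and $\kappa:=1/(1-\lambda)$, and note that $1/2\le\lambda\le2^{-1/t}$. For compact $B\subseteq A$ let
$$W_n(B):=\sum_{j>n}2^{-j}N(B,\lambda^j).$$

We first describe how to *process* a nonempty compact set $B\subseteq A$ at level $n$. For $j>n$ choose a $\lambda^j$-dense subset $P_j$ of $B$ with $\|P_j\|\le N(B,\lambda^j)$. Give each point of $P_{j+1}$ a parent in $P_j$ at distance less than $\lambda^j$.

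For $x\in P_j$ let $B_x$ be the set of limits of the infinite chains of successive children that start at $x$. It is compact, possibly empty, and contained in $\mathrm B^\le(x,\kappa\lambda^j)$. By König's Lemma, the sets $B_x$ with $x\in P_j$ cover $B$.

Fix an integer $b$ with $2\kappa\lambda^b<1$. For $j>m>n$ the sets $B_y$ with $y\in P_{j+b}$ have diameter less than $\lambda^j$. Hence $\sum_{x\in P_m}N(B_x,\lambda^j)\le\|P_{j+b}\|$, and so
$$\sum_{x\in P_m}W_m(B_x)\le2^bW_{m+b}(B).$$
Choose $m$ so large that the right side is less than $W_n(B)/2$. For each fixed $j$, a sufficiently small closed neighbourhood of $B_x$ in $A$ has the same covering number at scale $\lambda^j$ as $B_x$. By dominated convergence, the nonempty sets $B_x$ with $x\in P_m$ therefore have closed neighbourhoods $B'_x$ in $A$ such that
$$B'_x\subseteq\mathrm B^\le(x,2\kappa\lambda^m)\qquad\text{and}\qquad\sum_xW_m(B'_x)\le W_n(B)/2.\tag{4.1}$$

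Now build a labelled tree $\mathcal W$. Its root has level $0$ and label $x_0$, and carries the set $A$. If a node of level $n$ carries a set $B$, process $B$ at level $n$. Attach below that node those points $x$ of $P_{n+1},\dots,P_m$ for which $B_x\neq\emptyset$, and let each such $x\in P_m$ carry $B'_x$. Write $|w|$ for the level of a node $w$. By (4.1),
$$\sum_{w\in\mathcal W}2^{-|w|}\le1+2W_0(A)\le1+2K.\tag{4.2}$$
The label of a node of level $n$ is within $C\lambda^n$ of the labels of its children. So limits of labels define a continuous map $\pi$ from the space $\Omega$ of branches of $\mathcal W$ to $A$.

The map $\pi$ lifts $A$. To see this, let $\varphi$ be a test map into $A$. If $\varphi$ sends a clopen set into a carried set $B$, split that clopen set into clopen parts that are sent into single sets $B'_x$. This is possible because the interiors of the $B'_x$ in $A$ cover $B$. Iterating this from the root defines a continuous lift into $\Omega$.

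Next we embed $\Omega$ in the line. Let $\nu(w)$ be the sum of $2^{-|w'|}$ over $w$ and all its descendants $w'$. Assign to each node a closed interval $I_w$ of length $\nu(w)$. Place the intervals of its children side by side in $I_w$, leaving a margin of $2^{-|w|-1}$ at both ends. By (4.2), the total length of the intervals of level $n$ tends to $0$.

Each branch thus determines a real number. Two branches that first differ at level $n$ determine numbers at distance at least $2^{-n}$, while their images under $\pi$ are within $C\lambda^n=C(2^{-n})^{1/a}$ of each other. After scaling by $1/(2+4K)$, we may therefore regard $\Omega$ as a compact null subset of $[0,1/2]$ with
$$\rho(\pi(x),\pi(y))\le C|x-y|^{1/a}.$$
Since $\Omega$ is null, a suitable translate lies in $[0,1]$ and contains no dyadic rational. We pass to this translate.

(1) Extend $\pi$ over each bounded complementary interval of $\Omega$ along a geodesic of constant speed, and by constants before $\min\Omega$ and after $\max\Omega$. This at most triples the Hölder constant.

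(2) Binary expansion embeds $\Omega$ in $\partial\mathbb T_a$. Put $p(o):=x_0$. If a nonempty word $w$ is a prefix of some $\xi\in\Omega$, choose such a $\xi$ and put $p(w):=\pi(\xi)$. Map every other word to the same point as its parent. The end vertices of $e_w$ are then mapped to points within $C\lambda^{|w|}$ of each other. Extend $p$ along geodesics to the edges, and by continuity to the ends. On $\Omega$ it agrees with $\pi$. ∎

## 5 Planting a tree in a geodesic space

In this section $(X,\ell)$ is a compact geodesic space with $0<\operatorname{diam}X<1$ and $\operatorname{Dim}(X,\ell)<s$. Balls without a subscript refer to $\ell$. The space need not be doubling, but it contains many balls with uniformly controlled covering numbers.

**Lemma 5.1.** *There is a constant $K$ such that every nonempty open set $U$ contains balls $\mathrm B^\le(z,5r)$, with $r$ arbitrarily small, that satisfy:*

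$(*)$ *for $0<\delta\le1$, each $\delta r$-separated subset of $\mathrm B^\le(z,4r)$ has at most $K\delta^{-s}$ points.*

*Moreover, $(*)$ holds for $r=1$ and every $z$.*

*Proof.* Fix $r_0\in(0,1]$. By a *packing* we mean a finite family of disjoint open balls with radii $R_i\le r_0$. Its *sum* is $\sum_iR_i^s$.

Choose $s'$ with $\operatorname{Dim}(X,\ell)<s'<s$. A packing has $O(2^{js'})$ radii in $(2^{-j-1},2^{-j}]$. Hence the supremum $M$ of the sums of the packings in $U$ is finite. Take a packing in $U$ with sum greater than $M/2$. One of its balls, say $\mathrm B(z,R)$, contains no packing with sum greater than $2R^s$. Otherwise we could refine every ball and obtain a sum greater than $M$.

Put $r:=R/6$. The balls of radius $\delta r/2$ about the points of a $\delta r$-separated subset of $\mathrm B^\le(z,4r)$ form a packing in $\mathrm B(z,R)$. So there are at most $2\cdot12^s\delta^{-s}$ of them. The last assertion holds after enlarging $K$. ∎

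**Proposition 5.2.** *Suppose that every geodesic segment is nowhere dense in $X$, and let $\mathbb T$ be a shrinking tree. Then there are a compatible geodesic metric $\rho$, a $1$-Lipschitz map $h\colon(X,\rho)\to\mathbb T$, and a continuous map $\sigma\colon\partial\mathbb T\to X$ with $h\circ\sigma=\mathrm{id}$.*

*In addition, there are a constant $C$ and, for each vertex $v$, a point $z_v$, a compact set $A_v\ni z_v$ and an open set $U_v$ with the following properties, where $c$ ranges over the children of $v$.*

1. *$A_v$ and all points $z_c$ lie in $\mathrm B_\rho^\le(z_v,Cl_v)$.*
2. *With respect to $\rho$, $N(A_v,\varepsilon)\le C(l_v/\varepsilon)^s$ for $0<\varepsilon\le l_v$.*
3. *$h[A_v]\subseteq e_v$.*
4. *$U_o=X$, $U_c\subseteq U_v$ and $U_v\setminus\bigcup_cU_c\subseteq\operatorname{int}A_v$.*
5. *If $v_0,v_1,\dots$ is the branch leading to the end $\xi$, then $\bigcap_iU_{v_i}=\{\sigma(\xi)\}$ and $z_{v_i}\to\sigma(\xi)$.*

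*Proof.* We recursively choose pairs $(z_v,r_v)$ satisfying $(*)$, starting with any $z_o$ and $r_o:=1$.

Given $(z_v,r_v)$, let $\Sigma_v:=\{x\mid\ell(x,z_v)=3r_v\}$. Choose a finite $r_v$-dense subset of $\Sigma_v$ and join each of its points to $z_v$ by a geodesic. Let $E_v$ be the union of $\{z_v\}$ and these geodesics. It is closed and nowhere dense. As $X$ has no isolated points, Lemma 5.1 provides pairs $(z_c,r_c)$ for the children of $v$ such that the balls $\mathrm B^\le(z_c,5r_c)$ are pairwise disjoint and
$$\mathrm B^\le(z_c,5r_c)\subseteq\mathrm B(z_v,r_v)\setminus E_v,\qquad r_c\le\min\{l_c,r_v/2\}.$$
Define
$$U_v:=\mathrm B(z_v,4r_v),\qquad \hat A_v:=\mathrm B^\le(z_v,5r_v)\setminus\bigcup\nolimits_c\mathrm B(z_c,3r_c),\qquad A_v:=\hat A_v\cap\mathrm B^\le(z_v,4r_v).$$
Then (4) holds, and (5) defines a continuous map $\sigma$.

For $v\ne o$ let
$$h_v(x):=l_v\cdot\min\{1,\max\{0,\,3-\ell(x,z_v)/r_v\}\}.$$
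The vertices with $h_v(x)>0$ lie on one branch, and $h_v(x)=l_v$ for all of them except possibly a last one. So there is a unique point $h(x)\in\mathbb T$ whose path from the root covers the length $h_v(x)$ of each edge $e_v$. We have
$$\operatorname{dist}(h(x),h(y))=\sum_{v\ne o}|h_v(x)-h_v(y)|.$$
The series converges uniformly because $\mathbb T$ is shrinking. Hence $h$ is continuous. Clearly $h\circ\sigma=\mathrm{id}$, and (3) holds.

Consider the compatible metric $\rho_0(x,y):=\ell(x,y)+\operatorname{dist}(h(x),h(y))$. Let $\rho(x,y)\in[0,\infty]$ be the infimum of the $\rho_0$-lengths of the paths from $x$ to $y$. On $\hat A_v$ all functions $h_{v'}$ with $v'\neq v$ are constant. Since $r_v\le l_v$, we obtain:
$$\text{a path in }\hat A_v\text{ of }\ell\text{-length }\delta r_v\text{ has }\rho_0\text{-length at most }2\delta l_v.\tag{5.1}$$

*Proof of (1).* From $x\in\Sigma_v$ follow a geodesic shorter than $r_v$ to the chosen finite subset of $\Sigma_v$, and then go along $E_v$ to $z_v$. This path lies in $\hat A_v$. By (5.1),
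$$\rho(x,z_v)\le8l_v\qquad(x\in\Sigma_v).\tag{5.2}$$
Now let $x\in A_v$ and follow a geodesic from $x$ to $z_v$. On reaching a ball $\mathrm B^\le(z_c,3r_c)$, pass to the last point of the geodesic in that ball. Both points lie on $\Sigma_c$, so by (5.2) their $\rho$-distance is at most $16l_c$. This happens at most four times, and the remaining parts of the geodesic lie in $\hat A_v$. Hence $\rho(x,z_v)\le72l_v$. Finally, $\Sigma_c$ is a nonempty subset of $A_v$, which gives $\rho(z_c,z_v)\le80l_v$.

*Proof of (2).* Put $\delta:=\varepsilon/l_v$ and $\delta_c:=\min\{1,\varepsilon/l_c\}\ge\delta$. Choose a maximal $\delta r_v$-separated subset of $A_v$ and, for each child $c$, a maximal $\delta_cr_c$-separated subset of $\Sigma_c$. By $(*)$ these are at most $5K\delta^{-s}$ points in total.

A point of $\Sigma_c$ is joined to a chosen point by a geodesic shorter than $\delta_cr_c$. This geodesic lies in $\hat A_c$ and has $\rho_0$-length at most $2\varepsilon$. A point of $A_v$ is joined to a chosen point by a geodesic shorter than $\delta r_v$. Follow it until it ends or first meets some $\Sigma_c$. This part lies in $\hat A_v$ and has $\rho_0$-length at most $2\varepsilon$. So every point of $A_v$ is within $\rho$-distance $4\varepsilon$ of a chosen point. Replacing $\varepsilon$ by $\varepsilon/9$ gives (2).

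It remains to check that $\rho$ is a compatible geodesic metric. If $x_i\to x$ with respect to $\rho_0$, concatenation of paths shows that $\rho(x_0,x)\le\sum_i\rho(x_i,x_{i+1})$. This implies that $\rho$ is complete. Together with (1), (4) and (5) it also gives $U_v\subseteq\mathrm B^\le_\rho(z_v,CH_v)$. In particular, $\rho$ is finite.

For each $n$, the space $X$ is covered by the sets $A_v$ of depth less than $n$ and the sets $U_v$ of depth $n$. So $(X,\rho)$ is totally bounded, and hence compact. Since $\rho\ge\rho_0$, the metric $\rho$ is compatible and $h$ is $1$-Lipschitz. Being a compact length space, $(X,\rho)$ is geodesic [13, Section 2.5]. ∎

## 6 Constructing the digits

A metric space is *doubling* if every ball can be covered by a bounded number of balls of half the radius.

**Theorem 6.1.** *Let $(X,\ell)$ be a compact geodesic space with more than one point and $\operatorname{Dim}(X,\ell)<t<\infty$. Then there are a compatible metric $\rho$, a compact doubling space $Y$, a $1$-Lipschitz map $h\colon(X,\rho)\to Y$ and a constant $C$ with the following property. For every $n\ge1$ there is a family $\mathcal P_n$ of maps $Y\to(X,\rho)$ such that:*

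1. *$\|\mathcal P_n\|\le Cn2^n$;*
2. *every $p\in\mathcal P_n$ is $C2^{-n/t}$-Lipschitz;*
3. *$\{\,p\circ h\mid p\in\mathcal P_n\,\}$ lifts $X$.*

*Proof.* Since $X$ contains a segment, $\operatorname{Dim}(X,\ell)\ge1$. We may assume that $\operatorname{diam}X<1$.

*Case 1: some geodesic segment has nonempty interior.* As in the theory of weak contractions [19, 23], the space can then be covered starting from a free arc.

Choose $z$ and $b>0$ so that $\mathrm B(z,4b)$ is a subinterval $(-4b,4b)$ of the segment. Let $Y$ be $[0,1]$ with the metric $|x-y|^{1/t}$, and put
$$h(x):=\max\{0,1-\ell(x,z)/b\},\qquad\rho(x,y):=\ell(x,y)+|h(x)-h(y)|^{1/t}.$$
The affine parametrization of $[-3b,3b]$ is a Lipschitz map $Y\to(X,\rho)$ that lifts $\mathrm B(z,3b)$.

For $y\notin\mathrm B(z,2b)$, apply Lemma 4.2(1) in $(X,\ell)$ to $\mathrm B^\le(y,b/4)$, with $a=t$. The required sum is finite because $\operatorname{Dim}(X,\ell)<t$. The resulting map takes its values where $h=0$. So it is also Lipschitz as a map $Y\to(X,\rho)$.

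By compactness, finitely many Lipschitz maps $f_j\colon Y\to(X,\rho)$ lift $X$. The increasing affine maps $g_i$ of $[0,1]$ onto $[(i-1)2^{-n},(i+1)2^{-n}]$, for $1\le i<2^n$, lift $Y$. As $h$ has a continuous right inverse, $\mathcal P_n:=\{f_j\circ g_i\}$ is as required.

*Case 2: every geodesic segment is nowhere dense.* We plant a tree that consists of a binary trunk with small binary hairs. The trunk reproduces itself by similarities. The rest of the space is covered by hairs that lie closer to the root and have slightly larger dimension.

Choose $\operatorname{Dim}(X,\ell)<s<u<t$. Put $\lambda:=2^{-1/t}$ and $u_k:=u+(t-u)2^{-k}$ for $k\ge1$. Let $M_1:=1$, and let $M_{k+1}$ be a multiple of $M_k$ so large that
$$(M_k/M_{k+1})^{u-1}\le u_k-u_{k+1}.\tag{6.1}$$
Put $\eta_k:=\lambda^k/M_k$.

The *trunk* is $\mathbb T_t$. We call its edges of length $\lambda^k$ the *limbs of level $k$*, and subdivide each of them into $M_k$ edges of length $\eta_k$. A vertex $v\ne o$ of the subdivided trunk has *level $k$* if $e_v$ lies in a limb of level $k$. At each such vertex attach, by its root, a copy of $\mathbb T_{u_k}$ scaled by $\eta_k$. This is the *hair at $v$*.

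The result is a shrinking tree $Y:=\mathbb T$. Let $\operatorname{ret}\colon\mathbb T\to\mathbb T_t$ be the $1$-Lipschitz retraction that collapses the hairs. Below, $C$ denotes varying constants that do not depend on levels, vertices, words or scales.

**Claim 2.** *$\mathbb T$ is doubling.*

*Proof.* For $r>0$ let $\mathbb T^r$ consist of the root, the limbs of length at least $r$ and the hair edges of length at least $r$. This is a subtree of degree at most five, and its branch points are $r$-separated. Every point of $\mathbb T$ is within $C_0r$ of it, where $C_0:=2/(1-\lambda)$.

Given a ball of radius $R$, put $r:=R/(10C_0)$. The nearest point retraction onto $\mathbb T^r$ moves points by at most $R/10$. It maps the given ball into a ball of radius $R$ in $\mathbb T^r$. The latter is a tree of total length at most $CR$, so boundedly many balls of radius $R/10$ cover it. This proves Claim 2.

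Apply Proposition 5.2 to $\mathbb T$. From now on all distances in $X$ refer to $\rho$. For a trunk vertex $v\neq o$ let $X_v$ be the closure of the union of the sets $A_{v'}$, where $v'$ ranges over the vertices of the hair at $v$, including $v$ itself. By parts (3), (4) and (5) of that proposition,
$$\operatorname{ret}[h[X_v]]\subseteq e_v\qquad\text{and}\qquad U_v\setminus\bigcup\{\,U_c\mid c\text{ a trunk child of }v\,\}\subseteq\operatorname{int}X_v.\tag{6.2}$$
For the second inclusion note that the open sets $U_c$ of the two hair children of $v$ are contained in $X_v$.

A *run* is a union $I$ of consecutive edges of one limb. Put $X_I:=\bigcup\{X_v\mid v\ne o,\ e_v\subseteq I\}$.

**Claim 3.** *Let $I$ be a run of level $k$ and length $L$, with last vertex $v$. Then $X_I\subseteq\mathrm B^\le(z_v,CL)$, and for $u_k<a\le t$,*
$$\sum_{j\ge0}2^{-j}N(X_I,L2^{-j/a})\le C\Big(1+\frac{(\eta_k/L)^{a-1}}{a-u_k}\Big).$$

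*Proof.* The inclusion follows from Proposition 5.2(1).

Let $v'$ be a trunk vertex of level $k$ and $\varepsilon\le\eta_k$. Let $m$ be least with $\eta_k2^{-m/u_k}<\varepsilon$. Then $2^m\le2(\eta_k/\varepsilon)^{u_k}$. By Proposition 5.2(2), the sets belonging to the vertices of depth less than $m$ in the hair at $v'$ are covered by at most
$$C\sum_{i<m}2^i\,2^{(m-i)s/u_k}\le C2^m\sum_{i<m}2^{-(m-i)(1-s/u)}\le C2^m$$
sets of diameter less than $\varepsilon$. The rest of $X_{v'}$ lies in $2^m$ balls of radius $C\varepsilon$. After dividing $\varepsilon$ by a constant and summing over the edges of $I$, we get
$$N(X_I,\varepsilon)\le C\,\frac L{\eta_k}\Big(\frac{\eta_k}\varepsilon\Big)^{u_k}\qquad(\varepsilon\le\eta_k).\tag{6.3}$$
We also have
$$N(X_I,\varepsilon)\le CL/\varepsilon\qquad(\eta_k\le\varepsilon\le L).\tag{6.4}$$
If $\varepsilon$ is at most a suitable constant multiple of $\eta_k$, this follows from (6.3) at scale $\eta_k$. Otherwise cut $I$ into runs whose length is a small constant multiple of $\varepsilon$, and apply the inclusion to each of them.

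Put $\varepsilon_j:=L2^{-j/a}$, so that $2^{-j}=(\varepsilon_j/L)^a$. By (6.4), the terms with $\varepsilon_j\ge\eta_k$ contribute at most $C\sum_j2^{-j(1-1/u)}\le C$. By (6.3), the other terms contribute at most
$$C\Big(\frac{\eta_k}L\Big)^{a-1}\sum_{\varepsilon_j<\eta_k}\Big(\frac{\varepsilon_j}{\eta_k}\Big)^{a-u_k}\le C\Big(\frac{\eta_k}L\Big)^{a-1}\frac{2t}{a-u_k}.$$
This proves Claim 3.

Now fix $n\ge1$. For a binary word $w$ let $g_w\colon\mathbb T_t\to\mathbb T_t$ be the similarity of ratio $\lambda^{|w|}$ that prefixes $w$. It maps trunk vertices to trunk vertices, since $M_k$ divides $M_{k+|w|}$. The family $\mathcal P_n$ consists of two kinds of maps.

*Maps for the levels up to $n$.* Let $I$ be a limb of level $k\le n$. Apply Claim 3 with $L=\lambda^k$ and $a=t$, noting that $t-u_k\ge t-u_1$. Lemma 4.2(2) then gives a $C\lambda^k$-Lipschitz map $p_I\colon\mathbb T_t\to X$ whose restriction to the ends lifts $X_I$. Put the maps
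$$p_I\circ g_w\circ\operatorname{ret}\qquad(|w|=n-k)$$
into $\mathcal P_n$. Treat $A_o$ in the same way, with $k=0$, using Proposition 5.2(2).

Altogether these are $(n+1)2^n$ maps, and each is $C\lambda^n$-Lipschitz. Their restrictions to $\partial\mathbb T$ lift $A_o$ and each of the sets $X_I$.

*Maps for the levels beyond $n$.* For each word $w$ of length $n$ we add one map $p_w\colon\mathbb T\to X$. On trunk vertices put $p_w(v):=z_{g_w(v)}$.

Let $v$ have level $k$. Then $I:=g_w[e_v]$ is a run of level $k+n$ and length $L:=\lambda^n\eta_k$. The edge preceding $I$ has length at most $\eta_{k+n-1}\le L/\lambda$. So by Proposition 5.2(1) the end vertices of $e_v$ are mapped to points at distance at most $CL$. Map $e_v$ to a geodesic between them, at constant speed.

Next, $\eta_{k+n}/L=M_k/M_{k+n}$, and (6.1) gives
$$\frac{(\eta_{k+n}/L)^{u_k-1}}{u_k-u_{k+n}}\le\frac{(M_k/M_{k+1})^{u-1}}{u_k-u_{k+1}}\le1 .$$
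By Claim 3, Lemma 4.2 thus applies to $X_I$ with $a=u_k$ and a constant $K$ that is independent of $k$ and $n$. The hair at $v$ is $\mathbb T_{u_k}$ scaled by $\eta_k$. We therefore obtain a $C\lambda^n$-Lipschitz map on this hair that sends $v$ to $z_{g_w(v)}$ and whose restriction to the ends lifts $X_I$. Let this be $p_w$ on the hair.

The map so defined is $C\lambda^n$-Lipschitz on every edge, and hence extends to $\mathbb T$ with the same constant. By Proposition 5.2(5), $p_w(\xi)=\sigma(w\xi)$ for all ends $\xi$ of the trunk.

**Claim 4.** *If $c$ is a trunk child of the vertex $w$, then the restriction of $p_w$ to $\partial\mathbb T$ lifts $U_c$.*

*Proof.* Let $\varphi\colon F\to U_c$ be a test map, and let $F_\infty$ be the closed set $\varphi^{-1}[\sigma[\partial\mathbb T_t]]$. For $\zeta\in F_\infty$ we have $\varphi(\zeta)=\sigma(w\xi)$ with a unique trunk end $\xi$. Put $\psi(\zeta):=\xi$. On $F_\infty$ this is the continuous map $g_w^{-1}\circ h\circ\varphi$.

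By (6.2), every other value of $\varphi$ is interior to some $X_{g_w[e_v]}$. So the open set $F\setminus F_\infty$ splits into countably many clopen subsets of $F$, each of which is mapped into one such set. On each of them let $\psi$ be a lift into the ends of the corresponding hair. Then $p_w\circ\psi=\varphi$.

It remains to check continuity along sequences $\zeta_i\notin F_\infty$ that converge to some $\zeta\in F_\infty$. Let $\psi(\zeta)=\xi$, and let $\psi(\zeta_i)$ lie in the hair at $v_i$. The points $\operatorname{ret}(h(\varphi(\zeta_i)))$ converge to $w\xi$, and by (6.2) they lie in $g_w[e_{v_i}]$. Hence the distance from $e_{v_i}$ to $\xi$ tends to $0$. This forces the level of $v_i$ to tend to infinity, so the diameters of $e_{v_i}$ and of the hair at $v_i$ tend to $0$ as well. Thus $\psi(\zeta_i)\to\xi$, which proves Claim 4.

By Proposition 5.2(4) and (6.2), the following open sets cover $X$: the interior of $A_o$, the interiors of the sets $X_I$ for the limbs of level at most $n$, and the sets $U_c$ from Claim 4. So the restrictions of the members of $\mathcal P_n$ to $\partial\mathbb T$ lift $X$. Since $h\circ\sigma$ is the identity on $\partial\mathbb T$, the maps $p\circ h$ lift $X$ too. Finally, $\|\mathcal P_n\|\le(n+2)2^n$. ∎

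## 7 The characterization

A cover $\mathcal U'$ *star-refines* a cover $\mathcal U$ if, for each $U\in\mathcal U'$, the union of the members of $\mathcal U'$ that meet $U$ lies in a member of $\mathcal U$.

**Theorem 7.1.** *For a continuum $X$ the following statements are equivalent.*

1. *$X$ is homeomorphic to a digit space.*
2. *$\operatorname{S-dim}(X)<\infty$.*
3. *For some compatible metric, $X$ is the image of $[0,1]$ under a Hölder continuous map.*
4. *$X$ has finite covers $\mathcal U_1,\mathcal U_2,\dots$ by connected open sets such that $\|\mathcal U_n\|$ grows at most exponentially, $\mathcal U_{n+1}$ star-refines $\mathcal U_n$, and no two distinct points share a member of $\mathcal U_n$ for every $n$.*
5. *$X$ has a compatible geodesic metric of finite upper box dimension.*
6. *$X$ is homeomorphic to a digit space $(X',D)$ in some Euclidean space $\mathbb R^m$, where $D$ lifts $X'$ and the digits extend to contractions of $\mathbb R^m$.*

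*Moreover, $\operatorname{S-dim}(X)$ is the infimum of the rates of the digit spaces homeomorphic to $X$. The infimum is unchanged if the digits are required to lift the space.*

*Proof.* We may assume that $X$ has more than one point. The implication (6)⇒(1) is trivial, (1)⇒(2) is Lemma 2.3, and (2)⇒(5) is Theorem 3.2. Lemma 4.2(1), with $A=X$, gives (5)⇒(3). For (3)⇒(2), cover $X$ by the images of short intervals.

(5)⇒(4). Take the open balls of radius $2\cdot8^{-n}$ about the points of a maximal $8^{-n}$-separated set.

(4)⇒(2). The symmetric open relations $E_n:=\bigcup_{U\in\mathcal U_n}U\times U$ satisfy $E_{n+1}\circ E_{n+1}\circ E_{n+1}\subseteq E_n$. By the metrization lemma [15, Theorem 8.1.10] there is a pseudometric $\mu$ with $\{\mu<2^{-n}\}\subseteq E_n\subseteq\{\mu\le2^{-n}\}$. It is continuous and separates points, so it is a compatible metric. The covers $\mathcal U_n$ show that $\operatorname{S-Dim}(X,\mu)<\infty$.

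(5)⇒(6). Take $\rho$, $Y$, $h$ and $\mathcal P_n$ from Theorem 6.1, and let $D_n:=\{p\circ h\mid p\in\mathcal P_n\}$. For large $n$, $(X,D_n)$ is a digit space with respect to $\rho$. In particular, $\operatorname{Dim}(X,\rho)<\infty$.

A compact subset of a Banach space with finite upper box dimension is mapped injectively into a Euclidean space by some bounded linear map (Hunt and Kaloshin [18]). Embedding $(X,\rho)$ isometrically in a Banach space, we obtain an injective Lipschitz map $\iota$ from $(X,\rho)$ into a Euclidean space. Since $Y$ is doubling, Assouad's theorem [1] gives a bi-Lipschitz embedding $j$ of $(Y,\operatorname{dist}^{1/2})$ into a Euclidean space.

Let $\Phi:=(j\circ h,\iota)$. This is a topological embedding into some $\mathbb R^m$, and
$$C^{-1}\operatorname{dist}(h(x),h(y))^{1/2}\le|\Phi(x)-\Phi(y)|\le C\rho(x,y)^{1/2}.$$
For $d\in D_n$ it follows that
$$|\Phi(d(x))-\Phi(d(y))|\le C'\,2^{-n/(2t)}\,|\Phi(x)-\Phi(y)|,$$
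with $C'$ independent of $n$. So for large $n$ the maps $\Phi\circ d\circ\Phi^{-1}$ are contractions of $X':=\Phi[X]$, and they lift $X'$. By Kirszbraun's theorem [20] they extend to $\mathbb R^m$ with the same Lipschitz constants. This use of the theorems of Assouad and Kirszbraun follows [8].

Finally, Lemma 2.3 shows that every rate is at least $\operatorname{S-dim}(X)$. Conversely, let $t>\operatorname{S-dim}(X)$. By Theorems 3.2 and 6.1, for large $n$ the space $X$ carries a digit set $D_n$ that lifts it and has a rate of at most
$$\frac{\log(Cn2^n)}{\log(2^{n/t}/C)}.$$
This tends to $t$ as $n\to\infty$. ∎

The theorem applies to every Hölder curve, however irregular its self-intersections are. For instance, the trace of Brownian motion over a compact time interval is almost surely homeomorphic to a Euclidean attractor.

**Corollary 7.2.** *A nonempty compact, metrizable, locally connected space is homeomorphic to a digit space if, and only if, each of its components has finite S-dimension. In this case it is homeomorphic to a well-covering digit space in a Euclidean space for which:*

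1. *the stream representation of points is continuously equivalent to the Cauchy representation;*
2. *the tree representation of nonempty compact sets is continuously equivalent to the Hausdorff representation.*

*Proof.* The space has finitely many components, say $k$. If it carries a digit set $D$, the images of the components under words of length $n$ cover each component by at most $k\|D\|^n$ connected subsets of diameter $O(q^n)$. So each component has finite S-dimension.

Conversely, realize the components as in Theorem 7.1(6). Place them in one Euclidean space, at mutual distances greater than twice their largest diameter. Extend each digit to the other components by a constant value in its own component. The extended maps are contractions and lift the union. Now apply Proposition 2.5. ∎
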